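# Borel separation over countable words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Borel rank of a monadic second-order definable language of countable words is computable. This extends Landweber's theorem from $\omega$-words to all countable linear orderings. It also decides, for these languages, every level of the quantifier alternation hierarchy of the infinitary logic $\mathcal L_{\omega_1\omega}$. The main step is a separation theorem: for every $n$, one can decide whether two regular Borel languages are separated by a $\mathbf\Sigma^0_n$ set, and if so compute a regular separator of the same level. For this we introduce *diagrams*, which record inseparability at several levels at once. We also decide separation by Boolean combinations of $\mathbf\Sigma^0_n$ sets, and treat words of any fixed ordinal length below $\omega^\omega$ in the product topology.

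*Keywords:* regular languages, separation, countable linear orderings, Borel hierarchy, infinitary logic, monadic second-order logic.

## 1 Introduction

A countable word is a countable linear ordering labelled by letters. Writing its letters on the rationals codes it as a point of a Cantor space, so every language of countable words has a topological complexity. We prove that this complexity can be computed for regular languages, that is, those definable in monadic second-order logic.

**Theorem 1.** *There is an algorithm which, given a regular language $L$ of countable words, decides whether $L$ is Borel. If it is, then its rank is finite, and the algorithm computes the least $n$ such that $L$ is $\mathbf\Sigma^0_n$ and the least $n$ such that $L$ is $\mathbf\Pi^0_n$.*

This follows from a separation theorem. A language is *existential* if it is a projection of a language definable in weak monadic logic. All regular Borel languages turn out to be existential, as are some non-Borel ones. The class $\mathcal W_n$, defined in Section 2, consists of regular $\mathbf\Sigma^0_n$ languages, built by alternating complementation and rational operations.

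**Theorem 2.** *There is an algorithm which, given $n\ge1$ and two existential languages $K,L$ of countable words, either*

- *answers 'yes', and outputs a language in $\mathcal W_n$ that contains $K$ and is disjoint from $L$, or*
- *answers 'no', and then no $\mathbf\Sigma^0_n$ set, regular or not, separates $K$ from $L$.*

Languages in $\mathcal W_n$ are defined by $\Sigma_n$ sentences of $\mathcal L_{\omega_1\omega}$, and such sentences define $\mathbf\Sigma^0_n$ sets. So the three hierarchies separate the same existential languages, level by level. The hierarchy does not collapse on regular languages: the orderings of type $\omega^k$ form a regular Borel language whose rank grows with $k$ [1].

Our starting point is the work of Colcombet, van Gool and Morvan [8], who decide first-order separation over countable ordinals and ask about all countable words. Their algorithm saturates a subset of a finite powerset monoid. Here the separators form an uncountable class, and each level has to be analysed together with all the lower ones. We work instead in an infinite well-quasi-ordered set of *diagrams*, and compute a greatest fixed point. A diagram that survives yields inseparable words by a Baire category argument. A diagram that is removed yields a regular separator.

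### Related work

Landweber [17] computed the Borel rank of regular languages of $\omega$-words, and Wagner [30] refined this to Wadge degrees. Duparc, Finkel and Ressayre [11] studied the topological complexity of languages of transfinite words.

Codes of countable words can be read as infinite binary trees, so results on trees apply to them. Boolean combinations of open sets [4] and the second Borel level [7] are decidable for regular tree languages. The rank is computable for deterministic tree languages [19, 21], and being Borel is decidable for Büchi ones [28]. We know of no earlier algorithm for the levels above two on countable words.

The algebraic theory of countable words is due to Carton, Colcombet and Puppis [6]. Colcombet and Sreejith [9] characterised the languages definable in weak monadic logic. We use their theorem to recognise the Borel languages.

For a first-order definable language, the infinitary alternation level equals the finitary one [13]. Theorem 1 is therefore a relative of the dot-depth problem. On finite words, Place and Zeitoun recently decided dot-depth three [23], and a recent preprint [10] decides all levels. Our proofs use neither result.

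Several ingredients come from elsewhere.

- Diagrams with a single level are the $\Sigma_i$-chains of Place and Zeitoun [22].
- The order on diagrams is a gap embedding of sequences [25, 12].
- Consistent sets follow the idea of consistency properties [16], the turn rule mirrors the asymmetric back-and-forth relations [1], and the use of Baire category follows Vaught [29].
- The closure computation of Section 6 rests on Simon's factorisation forests [27]. For a single level, it is the question behind the lossy tiling problem of [2, 3].

### Structure of the document

Section 2 introduces the hierarchies and the types that we use. Section 3 describes the algorithm. Its negative answers are justified in Section 4 and its positive answers in Section 5, and Section 6 shows that it is effective. Section 7 derives Theorem 1 and two further results. Section 8 concludes.

## 2 Preliminaries

### 2.1 Countable words

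A *word* over a finite alphabet $A$ is a map from a countable linear ordering to $A$, up to isomorphism. The ordering may be finite or empty. We write $A^\circ$ for the set of words. Marking finitely many positions of a word gives a *marked factorisation* $u_0a_1u_1\cdots a_\ell u_\ell$, with $\ell\geq0$, $a_i\in A$ and $u_i\in A^\circ$.

A language is *regular* if it is definable in monadic second-order logic. It is *weak* if it is definable with set quantifiers ranging over finite sets only. It is *existential* if it is the image of a weak language under a letter-to-letter map. Languages are given by formulas. Existential languages are regular, and inclusion of regular languages is decidable [24].

### 2.2 Three hierarchies

A *code* is a point of the Cantor space $(A\cup\{\square\})^{\mathbb Q}$. It codes the word obtained by deleting the blanks $\square$. Every word has a code. A language is $\mathbf\Sigma^0_n$, $\mathbf\Pi^0_n$ or Borel if its set of codes is. A set of codes *separates* $K$ from $L$ if it contains all codes of words of $K$ and no code of a word of $L$. It need not be invariant under isomorphism.

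Infinitary $\Sigma_0$ and $\Pi_0$ formulas are the finite quantifier-free formulas over the order and the letters. A $\Sigma_{n+1}$ formula is a countable disjunction of formulas $\exists\bar x\,\psi$ with $\psi$ in $\Pi_n$. The $\Pi_{n+1}$ formulas are their negations.

Let $(P_i)_{i\in I}$ be a finite family of languages, and let $R\subseteq I(AI)^*$ be a regular language of finite words. Their *rational product* is
$$R[(P_i)_i]=\bigcup_{i_0a_1i_1\cdots a_\ell i_\ell\in R}P_{i_0}a_1P_{i_1}\cdots a_\ell P_{i_\ell}.$$
Let $\mathcal W_0=\{\emptyset,A^\circ\}$, and write co-$\mathcal W_n$ for the class of complements of languages in $\mathcal W_n$. Then $\mathcal W_{n+1}$ is the closure of co-$\mathcal W_n$ under finite unions, finite intersections and rational products.

**Lemma 3.** *Both $\mathcal W_n$ and co-$\mathcal W_n$ are included in $\mathcal W_{n+1}\cap\text{co-}\mathcal W_{n+1}$. For $n\geq1$, every language in $\mathcal W_n$ is effectively weak, is defined by an infinitary $\Sigma_n$ sentence, and is $\mathbf\Sigma^0_n$.*

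*Proof.* All claims follow by induction on $n$. A rational product is expressed in weak monadic logic by guessing the marked positions, the indices and a run of an automaton for $R$. It is expressed in infinitary logic by a disjunction over $R$, quantifying the marked positions and relativising to the intervals between them. On codes, an existential quantifier is a countable union over $\mathbb Q$. ∎

### 2.3 Types and rows

Until the end of Section 6, fix $n\geq1$ and existential languages $K,L\subseteq A^\circ$. Write $K=\pi(K')$ and $L=\pi(L')$, where $K',L'\subseteq B^\circ$ are weak and $\pi\colon B\to A$. Fix $r\geq1$ bounding the quantifier ranks of sentences for $K'$ and $L'$, written with set variables only.

Let $\mathrm{tp}_i(w)$ be the weak monadic type of rank $i$ of $w\in B^\circ$. Let $\mathrm{tp}_i(w,X)$ be that of $w$ with a finite set $X$ of positions. We use the standard facts of the composition method [26], all of which are effective.

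- There are finitely many types of each rank, and $\mathrm{tp}_0(w)$ is the same for all $w$.
- The type $\mathrm{tp}_{i+1}(w)$ and the set $\{\mathrm{tp}_i(w,X): X\text{ finite}\}$ determine each other.
- The type $\mathrm{tp}_i(w)$ determines $\mathrm{tp}_i(w,\emptyset)$.
- The type of a concatenation, with or without a set, is determined by the types of the two factors.

Thus $h=\mathrm{tp}_r$ is a morphism from $B^\circ$ onto a computable finite monoid $M$. Put
$$H_s=\pi(h^{-1}(s)),\qquad F_K=h(K'),\qquad F_L=h(L').$$
Then $K=\bigcup_{s\in F_K}H_s$, and likewise for $L$.

A *row* is a sequence $s_0b_1s_1\cdots b_\ell s_\ell$ with $s_i\in M$ and $b_i\in B$. Its *value* is $s_0h(b_1)s_1\cdots h(b_\ell)s_\ell$. An *instance* of it is a word $w=u_0b_1u_1\cdots b_\ell u_\ell$ with $h(u_i)=s_i$, in which the $\ell$ displayed letters are marked. The row is *exhaustive* if every type $\mathrm{tp}_{r-1}(w,X)$ with $X$ finite is also obtained with a set of marked positions. This does not depend on the instance.

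**Lemma 4.**

1. *Every word over $B$ is an instance of an exhaustive row.*
2. *If $z_0,\dots,z_\ell$ are exhaustive rows, so is $z_0b_1z_1\cdots b_\ell z_\ell$.*
3. *One can compute a finite monoid $N$ and elements $\hat s,\hat b\in N$, for $s\in M$ and $b\in B$, such that $\hat s_0\hat b_1\cdots\hat b_\ell\hat s_\ell$ effectively determines the value of the row and whether it is exhaustive.*

*Proof.* For 1, choose one set for each of the finitely many types and mark their union. Item 2 follows by composition.

For 3, let $T$ be the monoid of the types $\mathrm{tp}_{r-1}(w,X)$, and let $N=M\times\mathcal P(T)$. Put $\hat s=(s,\{\mathrm{tp}_{r-1}(u,\emptyset)\})$, where $h(u)=s$. Let $\hat b$ consist of $h(b)$ and the types of $b$ with its two sets of positions. The product records the value and the types obtained with marked sets. The value determines the types obtained with arbitrary finite sets. ∎

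## 3 The algorithm

### 3.1 Diagrams

A *diagram* over a finite set is a sequence
$$D\;=\;s_0\xrightarrow{j_1}s_1\xrightarrow{j_2}\cdots\xrightarrow{j_m}s_m\qquad(m\geq0)$$
of elements of that set, its *entries*, separated by *levels* $j_i\in\{1,\dots,n\}$. Its *root* is $s_0$ and its *shape* is $(j_1,\dots,j_m)$. Diagrams are finite words, so we can speak of regular sets of diagrams. Unless stated otherwise, diagrams are over $M$.

Informally, $s\xrightarrow{j}E$ asserts that the words of type $s$ cannot be separated at level $j$ from the words that realise $E$.

For $1\le i\le m$, the *suffix* of $D$ starting at $s_i$ is a *$k$-suffix* if $j_1,\dots,j_i\geq k$. Suffixes are always proper.

We write $D\preceq D'$ if there is a strictly increasing map $\varphi$ from the indices of $D$ to those of $D'$ such that
$$\varphi(0)=0,\qquad s'_{\varphi(i)}=s_i,\qquad j'_l\geq j_i\ \text{ whenever }\varphi(i-1)<l\le\varphi(i).$$
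A set of diagrams is *lower* if it is downward closed for $\preceq$. It is *hereditary* if it is also closed under suffixes. A finite transducer recognises $\preceq$, so the upward closure of a regular set is effectively regular.

**Lemma 5.** *Lower sets are regular. Every infinite sequence of lower sets has indices $a<b$ with $\mathcal G_a\subseteq\mathcal G_b$.*

*Proof.* We use the following facts on better-quasi-orders [20, 18]. They include the finite sets. They are preserved by finite products, by finite sequences under the subword embedding, and by enlarging the order. They are well-quasi-orders, and their lower sets are well-quasi-ordered by inclusion.

Let $Q_j$ be the set of diagrams whose levels are all at least $j$. Then $Q_{n+1}$ is finite. Cutting at the arrows of level $j$ identifies $Q_j$ with $Q_{j+1}\times Q_{j+1}^*$, and $\preceq$ contains the order of this product. So $\preceq$ is a better-quasi-order on $Q_1$, by downward induction on $j$. This gives the second claim. For the first, the complement of a lower set is the upward closure of a finite set. ∎

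### 3.2 The pruning construction

Diagrams of the same shape over a monoid are multiplied entry by entry. A *column* $\beta$ is a diagram over $B$ whose entries all have the same image under $\pi$, written $\pi(\beta)$.

**Definition 6.** A *factorisation* of $D$ is a sequence $D_0\beta_1D_1\cdots\beta_\ell D_\ell$ of diagrams and columns, all of the shape of $D$, such that
$$D=D_0\,h(\beta_1)\,D_1\cdots h(\beta_\ell)\,D_\ell .$$
The roots form its *top row*. The factorisation is *exhaustive* if its top row is. It is *in* $\mathcal D$ if all the $D_i$ belong to $\mathcal D$.

Let $k\geq2$ and let $E$ be a $k$-suffix of $D$. Let $\mathrm{head}_k(E)$ be the longest prefix of $E$ whose levels are all at least $k$. The diagram
$$D^+\;=\;\mathrm{head}_k(E)\xrightarrow{k-1}D$$
is a *turn* of $D$.

A turn has two properties:
$$E\preceq D^+,\qquad\text{and}\qquad D\text{ is a }(k-1)\text{-suffix of }D^+.\tag{1}$$
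The second is clear. For the first, map $\mathrm{head}_k(E)$ to the beginning of $D^+$, and the rest of $E$, if any, to its copy at the end of $D$. The arrow of $E$ between these two parts has some level $j\le k-1$, and all the arrows of $D^+$ that it spans have level at least $j$.

**Definition 7.** A set $\mathcal D$ of diagrams is *consistent* if it is hereditary and, for every $D\in\mathcal D$,

- (T) every turn of $D$ belongs to $\mathcal D$, and
- (F) $D$ has an exhaustive factorisation in $\mathcal D$.

Let $\mathcal D_0$ be the set of all diagrams. Let $\mathcal D_{i+1}$ be the largest hereditary set of diagrams $D\in\mathcal D_i$ that satisfy (T) and (F) with respect to $\mathcal D_i$. We call this step *pruning*.

By Lemma 5 the sequence becomes constant. Its limit $\mathcal D_\infty$ is consistent. By induction on $i$, every consistent set is included in $\mathcal D_i$. So $\mathcal D_\infty$ is the largest consistent set.

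### 3.3 The algorithm

1. Compute $M$, $F_K$ and $F_L$.
2. Compute automata for $\mathcal D_0,\mathcal D_1,\dots$ until two consecutive sets are equal.
3. Answer 'no' if $\mathcal D_\infty$ contains $s\xrightarrow{n}t$ for some $s\in F_K$ and $t\in F_L$. Otherwise answer 'yes'.

**Example 8.** Let $A=B=\{a\}$ and $n=2$. Let $K$ consist of the finite words and $L$ of the infinite ones. Take $r$ large enough for the types of rank $r-1$ to tell whether $X$ is empty and whether it contains all positions. Let $1$ be the type of the empty word.

Suppose that a consistent set contains $s\xrightarrow{2}t$ with $s\in F_K$ and $t\in F_L$. An exhaustive row of value $s$ marks every position. So (F) gives a diagram $1\xrightarrow{2}t'$ with $t'\in F_L$, and (T) gives $t'\xrightarrow{1}1\xrightarrow{2}t'$. An exhaustive factorisation of the latter has at least one column, since $t'$ is the type of a nonempty word. Its second row then contains a letter and has value $1$, which is impossible.

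The answer is therefore 'yes', and indeed $K\in\mathcal W_2$. With $K$ and $L$ exchanged the answer must be 'no', since the codes of finite words form a countable dense set, which is not $\mathbf\Pi^0_2$.

Theorem 2 follows from Propositions 12, 16 and 20 below.

## 4 When the answer is 'no'

Fix a consistent set $\mathcal D$. We use it to build words by finite approximations.

### 4.1 Generic words

A *condition* consists of a finite partial map $\sigma$ from $\mathbb Q$ to $B\cup\{\square\}$ and a diagram of $\mathcal D$ for each gap. The *gaps* are the open intervals into which $\mathbb Q$ is cut by the points where $\sigma$ takes a value in $B$. An *extension* of a condition is obtained by finitely many of the following steps.

- *Blank.* Give the value $\square$ to a new rational.
- *Strengthen.* Replace the diagram $D$ of a gap by some $D'\in\mathcal D$ with $D\preceq D'$.
- *Split.* Choose a factorisation $D_0\beta_1\cdots\beta_\ell D_\ell$ in $\mathcal D$ of the diagram of a gap. Write the roots of $\beta_1,\dots,\beta_\ell$, in this order, on new rationals of the gap. Give the diagrams $D_0,\dots,D_\ell$ to the new gaps.

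In each gap of a condition $p$, an extension of $p$ *displays* a row, formed by the roots of its diagrams and its letters. The value of this row is the root of the diagram that $p$ gives to the gap, since each step preserves it.

Let $\Omega_p$ be the Polish space of sequences $p=p_0,p_1,\dots$ in which each condition extends the previous one. Call such a sequence *fair* if

- every rational eventually receives a value, and
- for infinitely many $m$, the condition $p_{m+1}$ displays an exhaustive row in every gap of $p_m$.

By (F), the fair sequences form a dense $G_\delta$ set. A fair sequence has a *limit*, which is a code over $B$ and depends continuously on the sequence.

**Lemma 9.** *In the limit of a fair sequence, the factor lying in a gap of any $p_m$ has as its type the root of the diagram of that gap.*

*Proof.* We show by induction on $i\le r$, for all gaps of all $p_m$ at once, that the factor $v$ and the root $s$ have the same type of rank $i$. This is trivial for $i=0$. Assume it for some $i<r$.

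For $m'\geq m$, let $w$ be an instance of the row displayed in our gap by $p_{m'}$. Then $h(w)=s$. Identify the marked positions of $w$ with the corresponding positions of $v$. By composition and the induction hypothesis for the gaps of $p_{m'}$,
$$\mathrm{tp}_i(v,X)=\mathrm{tp}_i(w,X)\quad\text{for every set $X$ of marked positions.}$$

Every finite set of positions of $v$ is marked when $m'$ is large. So every type $\mathrm{tp}_i(v,X)$ occurs in words of type $s$. Conversely, by fairness and Lemma 4(2), the displayed row is exhaustive for some $m'$. So every type $\mathrm{tp}_i(w,X)$ occurs in $v$. Hence $\mathrm{tp}_{i+1}(v)=\mathrm{tp}_{i+1}(w)$. ∎

Extend $\pi$ by $\pi(\square)=\square$, and let $S$ be a Borel set of codes over $A$. We say that $p$ *forces* $S$ if, for comeagre many sequences in $\Omega_p$, the image of the limit under $\pi$ lies in $S$.

A basic open subset of $\Omega_p$ is a copy of $\Omega_{p'}$ for an extension $p'$ of $p$, with the same fair sequences and limits. The Baire category theorem and the Baire property of Borel sets [15, §8] thus give the following rules.

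- If $p$ forces $S$, then so do its extensions, and $p$ does not force the complement of $S$.
- If $p$ does not force $S$, then some extension of $p$ forces the complement of $S$.
- If $p$ forces a countable union of Borel sets, then some extension of $p$ forces one of them.

### 4.2 Transfer between conditions

Write $p\sqsubseteq_k q$ if $\pi\circ\sigma_p=\pi\circ\sigma_q$ and, in every gap, the diagram of $q$ is a $k$-suffix of the diagram of $p$.

**Lemma 10.** *Let $p\sqsubseteq_kq$.*

1. *For every extension $p'$ of $p$, there is an extension $q'$ of $q$ with $p'\sqsubseteq_kq'$.*
2. *If $k\geq2$, there is an extension $q'$ of $q$ with $q'\sqsubseteq_{k-1}p$.*

*Proof.* For 1, it suffices to treat one step. A blank is copied. In the other two cases, let $D$ be the diagram of $p$ in the gap concerned. Let $E$ be that of $q$, starting at index $i$ of $D$.

If $D$ is strengthened to $D'$ by a map $\varphi$, let $E'$ be the suffix of $D'$ starting at $\varphi(i)$. It is a $k$-suffix, it belongs to $\mathcal D$, and $E\preceq E'$. We strengthen $E$ to $E'$.

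If $D$ is split, take the suffix starting at $i$ of every diagram and column of the factorisation. This is a factorisation of $E$ in $\mathcal D$, and we split $E$ on the same rationals. The letters written have the same images under $\pi$, by the definition of a column.

For 2, strengthen $E$ in every gap to the turn $\mathrm{head}_k(E)\xrightarrow{k-1}D$. This is allowed by (T) and (1). ∎

**Lemma 11.** *Let $p\sqsubseteq_kq$. If $p$ forces a $\mathbf\Sigma^0_k$ set $S$, then some extension of $q$ forces $S$.*

*Proof.* We use induction on $k$. If $k=1$, then $S$ is open. Following a fair sequence whose limit is mapped into $S$, we find an extension $p'$ of $p$ such that all codes extending $\pi\circ\sigma_{p'}$ lie in $S$. The extension $q'$ given by Lemma 10(1) forces $S$.

Let $k\geq2$. Some extension $p'$ of $p$ forces a $\mathbf\Pi^0_{k-1}$ set $P\subseteq S$. The two parts of Lemma 10 give an extension $q'$ of $q$ with $q'\sqsubseteq_{k-1}p'$. We claim that $q'$ forces $P$.

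If not, some extension $q''$ of $q'$ forces the complement of $P$, which is $\mathbf\Sigma^0_{k-1}$. By Lemma 10(1), $q''\sqsubseteq_{k-1}p''$ for some extension $p''$ of $p'$. By the induction hypothesis, some extension of $p''$ forces the complement of $P$. It also forces $P$, a contradiction. ∎

**Proposition 12.** *If the algorithm answers 'no', then no $\mathbf\Sigma^0_n$ set separates $K$ from $L$.*

*Proof.* Take $\mathcal D=\mathcal D_\infty$, and let $s\xrightarrow{n}t$ belong to it, with $s\in F_K$ and $t\in F_L$. Let $p$ and $q$ be the conditions with empty map and with diagrams $s\xrightarrow{n}t$ and $t$ respectively. Then $p\sqsubseteq_nq$.

Let $S$ be a $\mathbf\Sigma^0_n$ set containing all codes of words of $K$. By Lemma 9, $p$ forces $S$. By Lemma 11, so does an extension of $q$. Hence some fair sequence in $\Omega_q$ has a limit whose image lies in $S$. By Lemma 9 again, this image codes a word of $L$. ∎

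## 5 When the answer is 'yes'

We now show that the diagrams which cannot be refuted by regular languages form a consistent set.

### 5.1 Envelopes

The *envelopes* of a diagram are languages over $A$, defined by induction.

- The only envelope of the one-entry diagram $s$ is $H_s$.
- The envelopes of $s\xrightarrow{j}E$ are the languages $H_s\cap C$, where $C\in\text{co-}\mathcal W_j$ contains an envelope of $E$.

Every diagram has an envelope, and its envelopes are included in $H_s$, where $s$ is its root. By induction, the intersection of two envelopes of a diagram is again one. A diagram is *refutable* if $\emptyset$ is one of its envelopes, and *irrefutable* otherwise.

**Lemma 13.**

1. *Let $E$ be a $k$-suffix of $D$. If $C\in\text{co-}\mathcal W_k$ contains an envelope of $E$, then it contains an envelope of $D$.*
2. *If $D\preceq D'$, then every envelope of $D$ contains an envelope of $D'$.*

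*In particular, the irrefutable diagrams form a hereditary set.*

*Proof.* For 1, if $j\geq k$ then $H_s\cap C$ is an envelope of $s\xrightarrow{j}E$ included in $C$. Repeat this up to the root of $D$.

For 2, use induction on the length of $D$. The case of one entry is clear. If $D=s\xrightarrow{j}E$, then $E\preceq E'$ for a $j$-suffix $E'$ of $D'$. Let $H_s\cap C$ be an envelope of $D$. By induction $C$ contains an envelope of $E'$, and by 1 it contains an envelope of $D'$. The latter is included in $H_s$.

The last claim follows from 2, and from 1 with $k=1$ and $C=\emptyset$. ∎

### 5.2 Irrefutable diagrams are consistent

**Lemma 14.** *If a turn of $D$ is refutable, then so is $D$.*

*Proof.* Let the turn be $\mathrm{head}_k(E)\xrightarrow{k-1}D$, and write $\mathrm{head}_k(E)=t_0\xrightarrow{j_1}\cdots\xrightarrow{j_l}t_l$. All $j_i$ are at least $k$.

Refutability gives a language $Y\in\text{co-}\mathcal W_{k-1}$ containing an envelope of $D$, and languages $V_i$ and $C_i\in\text{co-}\mathcal W_{j_i}$ with
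$$V_l=H_{t_l}\cap Y,\qquad V_i\subseteq C_i,\qquad V_{i-1}=H_{t_{i-1}}\cap C_i,\qquad V_0=\emptyset .$$
Let $Z$ be the complement of $Y$. It belongs to co-$\mathcal W_k$ by Lemma 3. Let $E_i$ be the part of $E$ starting at $t_i$.

We claim that $V_i\cup Z$ contains an envelope of $E_i$. This holds for $i=l$, because $V_l\cup Z\supseteq H_{t_l}$. If it holds for $i\geq1$, then $H_{t_{i-1}}\cap(C_i\cup Z)$ is an envelope of $E_{i-1}$, and it is included in $V_{i-1}\cup Z$.

For $i=0$, the claim says that $Z$ contains an envelope of $E$. By Lemma 13(1), it contains an envelope of $D$. So does $Y$, and the intersection of these two envelopes is empty. ∎

**Lemma 15.** *Let $D$ be a diagram with root $s$. For each diagram $E$ of the same shape, let $V(E)$ be an envelope of $E$. Then $D$ has an envelope $W$ with the following property. For every marked factorisation $w=u_0b_1\cdots b_\ell u_\ell$ over $B$ with $h(w)=s$ and $\pi(w)\in W$, there is a factorisation $D_0\beta_1\cdots\beta_\ell D_\ell$ of $D$ with top row $h(u_0)b_1\cdots b_\ell h(u_\ell)$ and with $\pi(u_i)\in V(D_i)$ for all $i$.*

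*Proof.* We use induction on the length of $D$. For one entry, take $W=H_s$. Now let $D=s\xrightarrow{j}D'$, and let $E$ range over the finitely many diagrams of the shape of $D'$.

Write $V(t\xrightarrow{j}E)=H_t\cap C(t,E)$ as in the definition of envelopes, and put $C(E)=\bigcap_{t\in M}C(t,E)$. This language is in co-$\mathcal W_j$ and contains an envelope of $E$. Applied to these envelopes, the induction hypothesis gives an envelope $W'$ of $D'$.

Let $C$ be the set of words $v\in A^\circ$ with the following property:

> For every marked factorisation $v=v_0a_1\cdots a_\ell v_\ell$, there is a factorisation $E_0\gamma_1\cdots\gamma_\ell E_\ell$ of $D'$ with $\pi(\gamma_i)=a_i$ and $v_i\in C(E_i)$ for all $i$.

Then $W'\subseteq C$. Indeed, a word of $W'$ has a preimage under $\pi$ whose type is the root of $D'$, and marked factorisations lift to this preimage.

We check that $C\in\text{co-}\mathcal W_j$. For a set $Z$ of diagrams of the shape of $D'$, put
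$$Q_Z=\bigcap_{E\notin Z}\bigl(A^\circ\setminus C(E)\bigr)\in\mathcal W_j .$$
Thus $v\in Q_Z$ if and only if $\{E:v\in C(E)\}\subseteq Z$. Let $R$ be the set of sequences $Z_0a_1\cdots a_\ell Z_\ell$ such that $D'$ has no factorisation with $E_i\in Z_i$ and $\pi(\gamma_i)=a_i$ for all $i$. It is regular, since the diagrams of one shape form a finite monoid. The complement of $C$ is the rational product $R[(Q_Z)_Z]$, which is in $\mathcal W_j$.

So $W=H_s\cap C$ is an envelope of $D$. Given $w$ as in the statement, apply the property of $C$ to $\pi(w)$, and put
$$D_i=h(u_i)\xrightarrow{j}E_i,\qquad\beta_i=b_i\xrightarrow{j}\gamma_i .$$
This is a factorisation of $D$ with the required top row, and $\pi(u_i)\in H_{h(u_i)}\cap C(E_i)\subseteq V(D_i)$. ∎

**Proposition 16.** *Every diagram outside $\mathcal D_\infty$ is refutable. If the algorithm answers 'yes', one can compute a language in $\mathcal W_n$ that contains $K$ and is disjoint from $L$.*

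*Proof.* The set of irrefutable diagrams is hereditary by Lemma 13, and satisfies (T) by Lemma 14.

For (F), let $D$ be irrefutable. Apply Lemma 15, choosing $V(E)=\emptyset$ whenever $E$ is refutable. The envelope $W$ is nonempty, so some word $w$ has the root of $D$ as its type and satisfies $\pi(w)\in W$. By Lemma 4(1), $w$ has a marked factorisation with an exhaustive row. We obtain an exhaustive factorisation of $D$ in which every $V(D_i)$ is nonempty. Hence every $D_i$ is irrefutable.

The irrefutable diagrams thus form a consistent set, and so they belong to $\mathcal D_\infty$.

Suppose that the answer is 'yes'. For all $s\in F_K$ and $t\in F_L$, the diagram $s\xrightarrow{n}t$ is refutable. So some $C_{s,t}\in\text{co-}\mathcal W_n$ contains $H_t$ and is disjoint from $H_s$. The language
$$\bigcup_{s\in F_K}\ \bigcap_{t\in F_L}\ (A^\circ\setminus C_{s,t})$$
is a separator in $\mathcal W_n$. To find one, enumerate the expressions for $\mathcal W_n$ and test the two inclusions. ∎

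## 6 Computing the pruning

The difficulty is condition (F). It involves products of unboundedly many diagrams, and it must be tested for all shapes at once.

### 6.1 Closure under products

Let $N$ be a finite monoid. For sets of diagrams over $N$, let $\mathcal G\mathcal G'$ be the set of products $DD'$ with $D\in\mathcal G$ and $D'\in\mathcal G'$ of the same shape. Let $\mathcal G^+$ be the closure of $\mathcal G$ under products.

The product of two regular sets is effectively regular. The product of two lower sets is lower: an embedding into $DD'$ selects entries, and the same selection can be made in $D$ and in $D'$. For the same reason, products preserve closure under $j$-suffixes.

**Proposition 17.** *Given an automaton for a lower set $\mathcal G$, one can compute an automaton for $\mathcal G^+$.*

Simon's theorem [27] states that every nonempty finite sequence of elements of $N$ has a parse tree of height at most $d=9|N|$ in which each inner node either has two children, or has children that all evaluate to the same idempotent.

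For a level $j$ and $s\in N$, define
$$G^0_s=\{E: s\xrightarrow{j}E\in\mathcal G\},\qquad G^{i+1}_s=G^i_s\ \cup\bigcup_{tt'=s}G^i_t\,G^i_{t'}\ \cup\ (G^i_s)^+,\tag{2}$$
where the last term is present only if $s$ is idempotent. Applying Simon's theorem to the roots of the factors of a product gives
$$G^d_s=\{E:s\xrightarrow{j}E\in\mathcal G^+\}.\tag{3}$$

The *$j$-children* of $\mathcal G$ are the sets $G^i_e$ with $i<d$ and $e$ idempotent. There are finitely many children. If $\mathcal G$ is lower, then each $j$-child is lower. It is also closed under $j$-suffixes, because $s\xrightarrow{j}E'\preceq s\xrightarrow{j}E$ whenever $E'$ is a $j$-suffix of $E$.

Equation (3) expresses $\mathcal G^+$ in terms of the closures of the children, on diagrams with one entry less. The next lemma shows that this recursion always runs into a loop.

**Lemma 18.** *Let $\mathcal G_0,\mathcal G_1,\dots$ be lower sets, each a child of the previous one. Then there are $a<b$ with $\mathcal G_a\subseteq\mathcal G_b$ and $\mathcal G_a^+=\mathcal G_b^+$.*

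*Proof.* Say that $\mathcal G_i$ is a $j_i$-child, and let $j=\liminf_i j_i$. By Lemma 5, there are $1\le a<b$ such that $j_a=j$, $j_i\geq j$ for all $i\geq a$, and $\mathcal G_a\subseteq\mathcal G_b$.

By (3), every $E\in\mathcal G_i^+$ satisfies $e\xrightarrow{j_i}E\in\mathcal G_{i-1}^+$ for some $e$. Hence every diagram of $\mathcal G_b^+$ is a $j$-suffix of a diagram of $\mathcal G_a^+$. As $\mathcal G_a$ is a $j$-child, $\mathcal G_a^+$ is closed under $j$-suffixes. So $\mathcal G_b^+\subseteq\mathcal G_a^+$. The converse inclusion follows from $\mathcal G_a\subseteq\mathcal G_b$. ∎

Let $\mathcal C$ be a finite set of pairs $(\mathcal U,\mathcal V)$ of regular sets of diagrams. For such a pair and a level $j$, define sets $\tilde G^i_s$ as in (2), starting from $\mathcal U$, but with the term $(G^i_s)^+$ replaced by
$$\bigcup\{\mathcal V':(\mathcal U',\mathcal V')\in\mathcal C,\ \mathcal U'\subseteq\tilde G^i_s\}.$$
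We call $\mathcal C$ a *certificate* if each of its pairs $(\mathcal U,\mathcal V)$ satisfies two requirements:

- the one-entry diagrams of $\mathcal V$ belong to $\mathcal U^+$;
- for every level $j$, if $s\xrightarrow{j}E\in\mathcal V$ then $E\in\tilde G^d_s$.

The sets $\tilde G^i_s$ are effectively regular, so it is decidable whether $\mathcal C$ is a certificate.

**Lemma 19.**

1. *Every pair $(\mathcal U,\mathcal V)$ of a certificate satisfies $\mathcal V\subseteq\mathcal U^+$.*
2. *For every lower set $\mathcal G$, some certificate contains $(\mathcal G,\mathcal G^+)$.*

*Proof.* We prove 1 for all pairs at once, by induction on the number $m$ of entries of a diagram. The case $m=1$ is the first requirement. Assume the claim for $m$.

Fix a pair and a level $j$. We show by induction on $i$ that $s\xrightarrow{j}E\in\mathcal U^+$ for every $E\in\tilde G^i_s$ with $m$ entries. The only case that is not immediate is when $s$ is idempotent and $E\in\mathcal V'$, with $\mathcal U'\subseteq\tilde G^{i-1}_s$. By the hypothesis on $m$, we have $E=E_1\cdots E_l$ with all factors in $\mathcal U'$. Then $s\xrightarrow{j}E$ is the product of the diagrams $s\xrightarrow{j}E_1,\dots,s\xrightarrow{j}E_l$, and these belong to $\mathcal U^+$ by the hypothesis on $i$. Taking $i=d$ proves the claim for $m+1$.

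For 2, unfold the tree of iterated children of $\mathcal G$. Stop at a node $\mathcal G'$ if it has a proper ancestor $\mathcal U\subseteq\mathcal G'$ with $\mathcal U^+=\mathcal G'^+$. By Lemma 18 and König's lemma, the tree is finite. Let $\mathcal C$ consist of the pairs $(\mathcal U,\mathcal U^+)$ for the nodes $\mathcal U$ at which we did not stop. These sets are lower, hence regular by Lemma 5.

For each child $\mathcal G'$ of such a node, $\mathcal C$ contains a pair $(\mathcal U',\mathcal G'^+)$ with $\mathcal U'\subseteq\mathcal G'$. It follows by induction on $i\le d$ that $G^i_s\subseteq\tilde G^i_s$. By (3), $\mathcal C$ is a certificate. ∎

*Proof of Proposition 17.* Enumerate finite sets of pairs of automata until one is a certificate containing a pair $(\mathcal G,\mathcal V)$ with $\mathcal G\subseteq\mathcal V$ and $\mathcal V\mathcal V\subseteq\mathcal V$. The search ends by Lemma 19(2), and $\mathcal V=\mathcal G^+$ by Lemma 19(1). ∎

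### 6.2 One pruning step

**Proposition 20.** *An automaton for $\mathcal D_{i+1}$ can be computed from one for $\mathcal D_i$. Hence $\mathcal D_\infty$ is computable.*

*Proof.* The diagrams $D$ that have a turn outside $\mathcal D_i$ form an effectively regular set. An automaton reading $D$ guesses $k$ and the $k$-suffix $E$. It computes the images of $\mathrm{head}_k(E)$ and of $D$ in the transition monoid of an automaton for $\mathcal D_i$, and these decide whether the turn belongs to $\mathcal D_i$.

For (F), take the monoid $N$ of Lemma 4(3). Let $\hat{\mathcal D}$ and $\hat{\mathcal B}$ be the entrywise images in $N$ of $\mathcal D_i$ and of the set of all columns. Both are lower and effectively regular. By Proposition 17, we can compute
$$\hat{\mathcal D}\ \cup\ (\hat{\mathcal D}\hat{\mathcal B})^+\hat{\mathcal D}.$$
Keep the diagrams whose root indicates an exhaustive row, and map their entries to the corresponding values in $M$. The result is the set of diagrams with an exhaustive factorisation in $\mathcal D_i$.

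Finally, we need the largest hereditary subset of a regular set $\mathcal Z$. It consists of the diagrams $D$ such that neither $D$ nor any suffix of $D$ lies above a diagram outside $\mathcal Z$. It is therefore effectively regular. ∎

## 7 Related problems

### 7.1 The Borel rank

The following fact is proved in Appendix A, using the theorem of Colcombet and Sreejith.

**Proposition 21.** *A regular language of countable words is Borel if and only if it is weak, and this is decidable.*

*Proof of Theorem 1.* Decide whether $L$ is Borel by Proposition 21. If it is, find a weak monadic sentence for it by enumeration. On codes, each quantifier of this sentence is a countable union or intersection, so $L$ has finite rank. Both $L$ and its complement are existential. Apply Theorem 2 to them, in both orders, for $n=1,2,\dots$ ∎

In particular, a regular language is $\mathbf\Sigma^0_n$ if and only if it is defined by an infinitary $\Sigma_n$ sentence, if and only if it belongs to $\mathcal W_n$.

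### 7.2 Boolean combinations

Given $\mathbf\Sigma^0_n$ sets $S_1\supseteq\dots\supseteq S_m$, the points lying in an odd number of them form an *$m$-difference*. The Boolean combinations of $\mathbf\Sigma^0_n$ sets are exactly the $m$-differences, for $m\geq1$.

Call $s_0\xrightarrow{n}\cdots\xrightarrow{n}s_m$ an *alternating diagram of length $m$* if $s_i\in F_K$ for even $i$ and $s_i\in F_L$ for odd $i$.

**Proposition 22.** *Existential languages $K$ and $L$ are separated by an $m$-difference if and only if $\mathcal D_\infty$ contains no alternating diagram of length $m$. The sets $S_i$ can then be taken in $\mathcal W_n$. Hence separation by Boolean combinations of $\mathbf\Sigma^0_n$ sets is decidable, and the least suitable $m$ is computable.*

*Proof.* We may assume that $K$ and $L$ are nonempty. Suppose that $\mathcal D_\infty$ contains an alternating diagram of length $m$, and that $S_1,\dots,S_m$ define a separator. Let $S_0$ be the whole space and $S_{m+1}=\emptyset$. The diagram and its suffixes give conditions $p_0\sqsubseteq_n\dots\sqsubseteq_np_m$ with empty maps.

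Suppose that $p_i$ forces $S_i$, as is the case for $i=0$. By Lemma 9, the codes obtained from $p_i$ lie in a number of the sets $S_1,\dots,S_m$ whose parity differs from that of $i$. So $p_i$ forces $S_{i+1}$. If $i<m$, Lemmas 11 and 10(1) let us extend $p_{i+1},\dots,p_m$, keeping the relations $\sqsubseteq_n$ between them, so that $p_{i+1}$ forces $S_{i+1}$. In the end some condition forces $\emptyset$, which is impossible.

Conversely, suppose that there is no such diagram in $\mathcal D_\infty$. By Proposition 16, we can fix a refutation of each alternating diagram of length $m$. It attaches a language of co-$\mathcal W_n$ to each suffix. For a suffix $E$ starting at index $i$, let $C(E)$ be the intersection of the languages attached to it by these refutations. Let $C_i$ be the union of the $C(E)$ over all such $E$.

Put $C_0=\emptyset$ and $C_{m+1}=A^\circ$. Let $Y_i$ be $K$ for even $i$ and $L$ for odd $i$. The definition of envelopes gives
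$$Y_i\cap C_{i+1}\subseteq C_i\qquad(0\le i\le m).$$
Let $S_i$ be the complement of $C_1\cup\dots\cup C_i$. A word lying in exactly $i$ of these sets belongs to $C_{i+1}\setminus C_i$, so it is not in $Y_i$. Hence the $m$-difference separates $K$ from $L$.

The last claim holds because the alternating diagrams of $\mathcal D_\infty$ form an effectively regular set. ∎

### 7.3 Words of a fixed ordinal length

Words of a fixed ordinal length $\alpha$ also carry the product topology of $A^\alpha$. For $\alpha=\omega$ this is the setting of Landweber's theorem.

**Proposition 23.** *Given $\alpha<\omega^\omega$, $n\geq1$ and regular languages $K,L\subseteq A^\alpha$, one can decide whether a $\mathbf\Sigma^0_n$ subset of $A^\alpha$ separates $K$ from $L$.*

*Proof.* For $0<\iota<\alpha$, let $e(\iota)$ be the least exponent in the Cantor normal form of $\iota$, and put $e(0)=0$. Let $\theta$ be the word of order type $\mathbb Q$ in which every letter of $A$ occurs densely. Using finitely many new letters $\#_e$, map $w\in A^\alpha$ to
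$$\bar w=\prod_{\iota<\alpha}\#_{e(\iota)}\;w(\iota)\;\theta .$$
The ordinal $\alpha$ is definable in weak monadic logic, and full and weak monadic logic are effectively equivalent on countable ordinals [5]. So the images $\bar K$ and $\bar L$ are effectively weak. By Theorem 2, it suffices to show that the $\mathbf\Sigma^0_n$ subsets of $A^\alpha$ are exactly the sets $\{w:\bar w\models\psi\}$, for infinitary $\Sigma_{n+1}$ sentences $\psi$.

The property $w(\iota)=a$ is expressed by a $\Sigma_2$ sentence. Write $\iota=\omega^{e_1}+\dots+\omega^{e_m}$ with $e_1\geq\dots\geq e_m$, and quantify the markers of the partial sums. The marker of $0$ is the first position, and the $t$-th one is the next marker of index at least $e_t$. The letter $w(\iota)$ immediately follows the last of them. All these are universal conditions. So open sets are given by $\Sigma_2$ sentences, and by induction $\mathbf\Sigma^0_n$ sets are given by $\Sigma_{n+1}$ sentences.

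Conversely, all words $\bar w$ have the same domain. Fix a finite tuple of positions. If one of the intervals that it delimits contains the position of $w(\iota)$, it also contains an initial part of the following copy of $\theta$. Hence the finite subwords of these intervals do not depend on $w$. The truth of a $\Pi_1$ formula at the tuple therefore depends only on the letters at the tuple, and defines a clopen subset of $A^\alpha$. By induction, a $\Sigma_{n+1}$ formula defines a $\mathbf\Sigma^0_n$ set. ∎

## 8 Conclusion

We have computed the Borel rank of every regular language of countable words. We have also decided separation at every level for existential languages, with regular separators.

Three questions remain open. First, Theorem 2 does not cover arbitrary pairs of regular languages. In particular, it does not apply to languages of well-ordered words of unbounded countable length, which [8] treats for first-order logic. The generic words of Section 4 satisfy the right weak monadic properties, but nothing makes them well-founded. Second, termination rests on well-quasi-orders, and we have no complexity bound. Third, we do not know whether the Wadge degree of a regular language of countable words is computable.

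## Appendix A. Proof of Proposition 21

A regular language $L$ has a finite, computable syntactic $\circ$-monoid, with a surjective morphism $\mu$ that preserves all countable products [6, 9]. We write $e^\omega$, $e^{\omega^*}$ and $P^\eta$ for the values of the $\omega$-power of $e$, of its reverse $\omega$-power, and of the perfect shuffle of a set $P$.

We use the following facts from [6]. We have $(xy)^\omega=x(yx)^\omega$ and its mirror image. For $g=P^\eta$ and $e\in P$,
$$g=geg=(ge)^\omega=(eg)^{\omega^*}=g^\omega=g^{\omega^*}.$$
If $\{e\}^\eta=e$, then every nonempty countable product of copies of $e$ equals $e$.

**Theorem (Colcombet and Sreejith [9]).** *A regular language is weak if and only if every idempotent $e$ of its syntactic $\circ$-monoid satisfies the following.*

- (a) *If $e^\omega=e$ or $e^{\omega^*}=e$, then $e^\omega e^{\omega^*}=e$.*
- (b) *If $e^\omega=e^{\omega^*}=e$, then $\{e\}^\eta=e$.*
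- (c) *If $\{e\}^\eta=e$, and $eae=e$ for all $a$ in a set $P$, then $(P\cup\{e\})^\eta=e$.*

These conditions are decidable, and weak languages are Borel. It remains to derive (a), (b) and (c) when $L$ is Borel.

Two distinct elements of the syntactic monoid are distinguished by substitution into some countable word with holes. Substitution into a fixed word lifts to a continuous map on codes. So each $\mu^{-1}(s)$ is a finite Boolean combination of continuous preimages of $L$, and is Borel.

We also use that the following sets are not Borel: the well-ordered subsets of $\mathbb Q$, the scattered subsets of $\mathbb Q$, and the well-founded trees on $\mathbb N$ [15, §§32–33].

**Lemma 24.** *Let $e=ee=e^\omega=e^{\omega^*}$, and let $g=P^\eta$ with $e\in P$. If $ege=e$, then $g=e$.*

*Proof.* We have $e=(ege)^\omega=e(ge)^\omega=eg$, and symmetrically $e=ge$. So $g=geg=eg=e$. ∎

Fix a word of value $e$. For $X\subseteq\mathbb Q$, let $e^X$ be the value of the product of copies of this word indexed by $X$. The set
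$$\mathfrak B=\{X\subseteq\mathbb Q:\ e^{X\cap[x,y)}=e\text{ for all }x<y\text{ in }X\}$$
is Borel.

*Proof of (a).* By symmetry, assume $e^\omega=e$. By transfinite induction, $e^X=e$ for every nonempty well-ordered $X$. So $\mathfrak B$ contains all well-ordered sets with least element $0$. These do not form a Borel set, so $\mathfrak B$ also contains some $X$ with least element $0$ that is not well-ordered.

Let $I$ be the largest well-ordered initial segment of $X$. Then $X\setminus I$ is nonempty and has no least element. Choose $y_0>y_1>\cdots$ coinitial in it. The set $X\cap[0,y_0)$ consists of $I$ followed by the sets $X\cap[y_{i+1},y_i)$, arranged in order type $\omega^*$. Hence $e=e\,e^{\omega^*}=e^\omega e^{\omega^*}$.

*Proof of (b).* By Hausdorff's inductive description of scattered orderings [14], $e^X=e$ for every nonempty scattered $X$. So $\mathfrak B$ contains all scattered sets, and hence also a non-scattered set $X$.

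Identify two points of $X$ when the interval between them is scattered. The classes are scattered, and the quotient is dense with at least two points. Take $x<y$ in different classes, and put $g=\{e\}^\eta$. Then $e=e^{X\cap[x,y)}$ equals $eg$ or $ege$. In both cases $ege=e$, and Lemma 24 applies.

*Proof of (c).* We may assume that $P$ is nonempty and $e\notin P$. Put $g=(P\cup\{e\})^\eta$. We build words over $P\cup\{e\}$, where each letter stands for a fixed word of that value.

Let $k_0,k_1,\dots$ list every natural number infinitely often. Given a nonempty tree $T\subseteq\mathbb N^*$, let $W_\nu$ be empty for $\nu\notin T$. For $\nu\in T$, let
$$W_\nu=\prod_{a\in P}\ \bigl(e\,W_{\nu k_0}\,e\,W_{\nu k_1}\cdots\bigr)\ a\ \bigl(\cdots W_{\nu k_1}\,e\,W_{\nu k_0}\,e\bigr).$$
The positions of $W_\nu$ are the letters that appear after finitely many unfoldings of these equations. The word $W$ at the root has a code that depends continuously on $T$. If $\nu\in T$ lies on no infinite branch, then $W_\nu$ has value $e$, by well-founded induction and the equations $eae=e$. In particular, $W$ has value $e$ when $T$ is well-founded.

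Suppose that $T$ has an infinite branch. Call a position *special* if it is a letter of $P$ contributed by a node that lies on an infinite branch. Such a node has a child on an infinite branch. So each special position is a limit, from both sides, of special positions with every label in $P$, and also of letters $e$.

Each maximal convex set of non-special positions is a product of letters $e$ and of words $W_\nu$ with $\nu$ on no infinite branch. It therefore has value $e$. Collapse each of these sets to one letter $e$. The resulting word begins and ends with $e$, and every letter of $P\cup\{e\}$ occurs between any two of its positions. So $W$ has value $ege$.

If $ege\neq e$, then $T\mapsto W$ reduces well-foundedness to the Borel language $\mu^{-1}(e)$, which is impossible. Hence $ege=e$, and $g=e$ by Lemma 24. ∎
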